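\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\mK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Branches through the whole essential spectrum]{Branch continuation through the whole essential spectrum for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study connected sets of solutions of
$$-\Delta u-\lambda u=Q(x)|u|^{p-2}u\qquad\text{in }\R^N,\ N\ge3,$$
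for subcritical $p>2$ and a bounded, nonnegative, compactly supported weight $Q$. Under additional conditions on $p$ or $Q$, Ev\'equoz and Weth found branches reaching any $\lambda$ below an explicit number $\lambda_Q>0$, and they asked whether one can go further. Under the same conditions we obtain a branch covering every $\lambda\in\R$, and we determine the optimal range in which its solutions can be kept positive on $\supp Q$. Two counterexamples complement this result. For the standing wave integral equation, $\lambda_Q$ is the best constant depending only on $N$ and $\diam(\supp Q)$. Moreover, in high dimensions there are bounded weights for which no branch of positive solutions joins $\lambda=-1$ to $\lambda=0$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the equation
\begin{equation}\label{pde}
-\Delta u-\lambda u=Q(x)|u|^{p-2}u,\qquad x\in\R^N,
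\end{equation}
where $N\ge3$, $2<p<2^*:=\frac{2N}{N-2}$, and $Q\not\equiv0$ is bounded and nonnegative with compact support $K$. By a \emph{solution} we mean a real, continuous strong solution which lies in $L^s(\R^N)$ for all $s\in(\frac{2N}{N-1},\infty]$. Solutions belong to $C^{1,\gamma}_{loc}(\R^N)$ for all $\gamma<1$. As in \cite{EW}, a \emph{global branch in $I\times L^s(\R^N)$} is a connected subset of this space whose projection is the whole interval $I$.

Classical work on bifurcation from the essential spectrum $[0,\infty)$ of $-\Delta$ is mostly concerned with $\lambda<0$; see the survey \cite{St}. Ev\'equoz and Weth \cite{EW} discovered that branches of \eqref{pde} can enter the essential spectrum. They work with the standing wave equation
\begin{equation}\label{ie}
u=\Psi_\lambda*(Q|u|^{p-2}u),
\end{equation}
where $\Psi_\lambda$ is the real fundamental solution recalled in Section~\ref{s2}, and they impose one of two conditions:
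\begin{itemize}
\item[(A1)] $p<2+\frac2{N-2}$.
\item[(A2)] $Q=\beta\,\dist(\cdot,\R^N\setminus\Omega)^\alpha$, where $\alpha>0$, $\Omega$ is a bounded open $C^1$ set, and $\beta$ is continuous and positive.
\end{itemize}
Let $\nu=\frac{N-2}2$, let $y_\nu<j_\nu$ be the first positive zeros of the Bessel functions $Y_\nu$ and $J_\nu$, and put
$$r_Q=\diam K,\qquad \lambda_Q=(y_\nu/r_Q)^2 .$$
By \cite[Theorem 1.1]{EW}, for each $\Lambda^*<\lambda_Q$ there is a global branch in $(-\infty,\Lambda^*]\times L^s(\R^N)$ of solutions which are positive on $K$. The first question left open there is whether continuation to $\lambda\ge\lambda_Q$ is possible.

To state our answer, let $\hat K$ be the union of $K$ and the bounded components of $\R^N\setminus K$. With $\lambda_1$ denoting the first Dirichlet eigenvalue, set
$$\lambda_Q^*=\sup\{\lambda_1(U):U\supset\hat K\text{ open and bounded}\}\in(0,\infty].$$
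The Faber--Krahn and isodiametric inequalities give $\lambda_Q^*\ge(2j_\nu/r_Q)^2>4\lambda_Q$. For $N=3$ this reads $\lambda_Q^*\ge16\lambda_Q$.

\begin{theorem}\label{T1}
Assume (A1) or (A2), and let $\lambda_Q<\Lambda^*<\lambda_Q^*$. There is a set $\cC$ of nontrivial solutions $(\lambda,u)$ of \eqref{pde} which is a global branch in $\R\times L^s(\R^N)$ for every $s\in(\frac{2N}{N-1},\infty]$ and has the following properties.
\begin{itemize}
\item[(i)] If $\lambda\le0$, then $u>0$ in $\R^N$. If $0<\lambda\le\Lambda^*$, then $u>0$ on $K$, and $u$ changes sign in $\R^N\setminus K$.
\item[(ii)] For some $\Lambda>\lambda_Q$, the set $\cC$ contains a global branch in $(-\infty,\Lambda]\times L^s(\R^N)$ of solutions of \eqref{ie}.
\item[(iii)] For all $\lambda>0$ and $M>0$, the component of the set of nontrivial solutions which contains $\cC$ also contains a pair $(\lambda,u)$ with $\max_K|u|=M$.
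\end{itemize}
The bound on $\Lambda^*$ is optimal for every $Q$: if $\lambda_Q^*<\infty$, no solution with $\lambda=\lambda_Q^*$ is positive on $K$.
\end{theorem}

Beyond $\Lambda$ we add a Herglotz wave to the right-hand side of \eqref{ie}. The next result shows that in general one has to leave the class \eqref{ie}, and that the gain in (ii) cannot be made uniform.

\begin{theorem}\label{T2}
Let $N\ge3$ and $\eta>0$. For every $p>2$ sufficiently close to $2$ there is a weight $Q$ with the following property. If $s>\frac{2N}{N-1}$, and if a connected set $\cC\subset\R\times L^s(\R^N)$ of nontrivial solutions of \eqref{ie} contains a positive solution with $\lambda\le0$, then $\lambda<(1+\eta)\lambda_Q$ on $\cC$.
\end{theorem}

Constrained minimization gives a positive solution for every $\lambda\le0$, every weight and every subcritical $p$. One might therefore expect (A1) and (A2) to be superfluous. This is false.

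\begin{theorem}\label{T3}
Let $N\ge19$ and $2+\frac2{N-6}<p<2^*$. There is a bounded, nonnegative, compactly supported $Q\not\equiv0$ with the following property. If $s\ge2^*$, and if $\cC\subset\R\times L^s(\R^N)$ is a connected set of solutions which are positive whenever $-1\le\lambda\le0$, then $\cC$ does not meet both $\{\lambda=-1\}$ and $\{\lambda=0\}$.
\end{theorem}

The related results known to us concern a fixed $\lambda>0$. Large solutions were found variationally in \cite{EW14,EW15}, and small ones near Herglotz waves in \cite{Gu,Ma}. In \cite{CEW}, complex scattering solutions are continued globally in the amplitude of the incident wave, and (iii) is in a similar spirit. For $\lambda>\Lambda$ our set $\cC$ consists of small solutions of the type found by Mandel \cite{Ma}. The point of Theorem~\ref{T1} is that these are connected to the branch coming from $\lambda=-\infty$. We prove this with the fixed point index, as in \cite{EW}, using a homotopy which consists of solutions of \eqref{pde}. It requires Herglotz waves that are positive on $K$, and we construct them by the Runge argument of Kow, Salo and Shahgholian \cite{KSS}.

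Theorem~\ref{T2} rests on a two-mode reduction. Such reductions are familiar for double wells \cite{KKSW} and nonlinear level crossings \cite{WN}, and logarithmic limit problems as $p\to2$ appear in \cite{BBGV}. The weight in Theorem~\ref{T3} lives on an infinitely long, thinning tube in a bounded region. A Poho\v zaev type identity confines the first peak of any positive solution along this tube.

Some questions remain. We do not know whether (A1) and (A2) can be dropped when $N\le18$, or when $2+\frac2{N-2}\le p\le2+\frac2{N-6}$. Theorem~\ref{T2} says nothing about components of \eqref{ie} without positive solutions. The other two questions of \cite{EW}, on $N=2$ and on noncompact supports, are not treated here.

Section~\ref{s2} contains preliminaries and Section~\ref{s3} the a priori bounds. The three theorems are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}. Notation introduced in one of these three sections is local to it.

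\section{Notation and preliminaries}\label{s2}

We write $q=p-1$ and $\langle t\rangle=1+|t|$, and $\|\cdot\|$ is the norm of $C(K)$. Let $\Psi_0$ be the Newtonian kernel and $\Psi_\lambda(x)=\Psi_0(x)\psi(\lambda|x|^2)$, where $\psi(0)=1$ and, for $t>0$,
$$\psi(-t^2)=\tfrac2{\Gamma(\nu)}(t/2)^\nu K_\nu(t),\qquad\psi(t^2)=-\tfrac\pi{\Gamma(\nu)}(t/2)^\nu Y_\nu(t).$$
Here $K_\nu$ is the Macdonald function. We also write $\Psi_\lambda(|x|)$ for $\Psi_\lambda(x)$. The following facts are standard; cf.\ \cite[Lemma 2.1]{EW}. The function $\psi$ is continuous, it is positive on $(-\infty,y_\nu^2)$, and $\psi(y_\nu^2)=0>\psi'(y_\nu^2)$. If $N\ge5$, it is $C^1$ with $\psi'>0$ on $(-\infty,0]$. Locally uniformly in $\lambda$ we have $|\Psi_\lambda(x)|\le C(|x|^{2-N}+|x|^{\frac{1-N}2})$. For $k\ge0$, the function $\Psi_{-k^2}$ is radially decreasing and
\begin{equation}\label{yuk}
\Psi_{-k^2}(t)\asymp t^{2-N}(1+kt)^{\frac{N-3}2}e^{-kt},
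\end{equation}
with constants depending only on $N$.

We use the elementary estimate
\begin{equation}\label{int}
\|\Psi_0*f\|_\infty\le C\|f\|_1^{2/N}\|f\|_\infty^{1-2/N},
\end{equation}
and the following implication, obtained by testing with $\zeta^2/u$:
\begin{equation}\label{test}
u>0,\ -\Delta u\ge Vu\text{ in }U\quad\Longrightarrow\quad\int V\zeta^2\le\int|\nabla\zeta|^2\ \text{ for }\zeta\in C_c^\infty(U).
\end{equation}
For a constant $V$ this says that $V\le\lambda_1(U)$.

The operators $\mK_\lambda f=\Psi_\lambda*(Qf)|_K$ are compact on $C(K)$ and norm continuous in $\lambda$. Moreover, $(\lambda,f)\mapsto\Psi_\lambda*(Qf)$ is continuous from $\R\times C(K)$ to $L^s(\R^N)$ for $s\in(\frac{2N}{N-1},\infty]$. Both facts follow from the bound on $\Psi_\lambda$; see \cite[Sections 4 and 5]{EW}. We identify solutions of \eqref{ie} with their restrictions to $K$. For $\lambda\le0$, every solution of \eqref{pde} solves \eqref{ie}, by Liouville's theorem.

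\begin{lemma}\label{top}
If $s>\max\{\frac{2N}{N-1},\frac N2(p-2)\}$, then $\R\times L^s(\R^N)$ and $\R\times C(K)$ induce the same topology on the set of solutions of \eqref{ie}.
\end{lemma}

\begin{proof}
Choose $t>N/2$ and $s_1$ with $t(q-1)<s_1\le\min\{s,tq\}$. Along a sequence of solutions converging in $\R\times L^s(\R^N)$ we have $\|u_n\|\le C\|u_n\|^q_{L^{tq}(K)}\le C\|u_n\|^{q-s_1/t}$. The sequence is therefore bounded, hence relatively compact, hence convergent in $\R\times C(K)$. The converse was noted above.
\end{proof}

We need two topological facts \cite{Wh,Ze}.
\begin{itemize}
\item[(T1)] A compact component of a locally compact metric space lies in a compact open subset.
\item[(T2)] Let $F:\R\times C(K)\to C(K)$ be continuous and compact. Let $Z$ be open and closed in $\{(\tau,u):u=F(\tau,u)\}$ and bounded over bounded intervals. Then the fixed point index of the slice $Z_\tau$ does not depend on $\tau$.
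\end{itemize}

\begin{lemma}\label{herg}
Let $0<\Lambda^*<\lambda_Q^*$. There are real functions $\varphi_\lambda\not\equiv0$, $\lambda>0$, with $\Delta\varphi_\lambda+\lambda\varphi_\lambda=0$ in $\R^N$, such that $\lambda\mapsto\varphi_\lambda\in L^s(\R^N)$ is continuous for $s\in(\frac{2N}{N-1},\infty]$, and $\varphi_\lambda>0$ on $K$ for $\lambda\le\Lambda^*$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the span of the functions $|x|^{-\nu}J_{\nu+l}(|x|)\,Y(x/|x|)$, where $Y$ is a real spherical harmonic of degree $l\ge0$. Its elements are smooth and $O(|x|^{\frac{1-N}2})$ at infinity. By expansion in spherical harmonics, every solution of $\Delta h+\lambda h=0$ in a ball about $0$ is a locally uniform limit of functions $H(\sqrt\lambda\,\cdot)$, $H\in\mathcal H$.

Fix $\lambda\in(0,\Lambda^*]$ and $U\supset\hat K$ with $\lambda<\lambda_1(U)$. The solution $w\in H_0^1(U)$ of $-\Delta w-\lambda w=\lambda$ is nonnegative, so $h=1+w\ge1$ solves $\Delta h+\lambda h=0$ in $U$. Let $m$ be a signed measure on $\hat K$ which annihilates all $H(\sqrt\lambda\,\cdot)$. Then $\Psi_\lambda*m$ vanishes for large $|x|$, and by analyticity on the connected set $\R^N\setminus\hat K$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $\hat K$. The function $g=(-\Delta-\lambda)(\chi h)$ vanishes near $\hat K$, and $\chi h=\Psi_\lambda*g$. Hence $\int h\,dm=\int g\,(\Psi_\lambda*m)=0$.

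By the Hahn--Banach theorem, some $H(\sqrt\lambda\,\cdot)$ is positive on $\hat K$, and the same $H$ works for nearby $\lambda$. A partition of unity on $(0,\Lambda^*]$ gives a continuous choice $H_\lambda$. We put $\varphi_\lambda=H_{\min\{\lambda,\Lambda^*\}}(\sqrt\lambda\,\cdot)$.
\end{proof}

\begin{lemma}\label{opt}
If $\lambda=\lambda_Q^*<\infty$, no solution of \eqref{pde} is positive on $K$.
\end{lemma}

\begin{proof}
Suppose that $u>0$ on $K$. If the open set $O=\hat K\setminus K$ is nonempty, then $\lambda_1(O)\ge\lambda$. The negative part $u_-$ has compact support in $O$, and $\int_O|\nabla u_-|^2=\lambda\int_Ou_-^2$. Since an eigenfunction cannot have compact support, $u_-=0$ in $O$. The strong maximum principle now gives $u>0$ on $\hat K$.

Thus $u\ge2c>0$ on a bounded open set $U\supset\hat K$. There $-\Delta(u-c)\ge\lambda u\ge(\lambda+c')(u-c)$ for some $c'>0$. By \eqref{test}, $\lambda_1(U)>\lambda_Q^*$, a contradiction.
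\end{proof}

\section{A priori bounds}\label{s3}

The next lemma is a local version of the rescaling argument in \cite[Proposition 4.4]{EW}, with points selected as in \cite{PQS}. It uses two Liouville theorems for $1<q<\frac{N+2}{N-2}$. Neither $-\Delta v=v^q$ (see \cite{GS}) nor $-\Delta v=(x_1)_+^\alpha v^q$ with $\alpha>0$ (see \cite[Theorem B]{DL}) has a bounded nonnegative solution $v\not\equiv0$ in $\R^N$.

\begin{lemma}\label{loc}
Let $U$ be an open ball, $\alpha>0$ and $Q_n=\beta_n(\phi_n)_+^\alpha$, where $\beta_n\to\beta>0$ in $C(\overline U)$ and $\phi_n\to\phi$ in $C^1(\overline U)$. Assume that $\phi$ is positive somewhere and that $\nabla\phi\ne0$ on $\{\phi=0\}$. Let $u_n\ge-C_0$ be continuous strong solutions of
$$-\Delta u_n+V_nu_n=Q_n(u_n)_+^q\quad\text{in }U,\qquad\text{where }|V_n|\le C_0 .$$
Then $(u_n)$ is locally uniformly bounded in $U$.
\end{lemma}

\begin{proof}
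Suppose not, and put $\gamma=\frac{q-1}{2+\alpha}$. We pass to subsequences freely. For some ball $U'\Subset U$, the maximum $2R_n$ of $(u_n)_+^\gamma\dist(\cdot,\partial U')$ on $U'$ tends to $\infty$. Let it be attained at $x_n\to x^*$, and put $M_n=u_n(x_n)\to\infty$ and $l_n=M_n^{-\gamma}$. Then $u_n\le2^{1/\gamma}M_n$ on $B_{R_nl_n}(x_n)$. Let $s_n=\phi_n(x_n)/l_n\to s\in[-\infty,\infty]$.

\emph{Case 1: $s\in\R$.} Then $\phi(x^*)=0$, and $u_n(x_n+l_ny)/M_n$ converges to a bounded solution $v\ge0$ of $-\Delta v=\beta(x^*)(s+\nabla\phi(x^*)\cdot y)_+^\alpha v^q$ with $v(0)=1$. This is impossible.

\emph{Case 2: $s=\infty$.} Rescaling with $l_ns_n^{-\alpha/2}$ in place of $l_n$ leads to $-\Delta v=\beta(x^*)v^q$ and again to a contradiction.

\emph{Case 3: $s=-\infty$.} Put $d_n=-\phi_n(x_n)$. Then $Q_n=0$ on $B_{2cd_n}(x_n)$ for a small $c$. Harnack's inequality for $u_n+C_0$ gives $u_n\ge c'M_n$ on $B_{cd_n}(x_n)$. Within distance $Cd_n$ of $x_n$ there is a ball of radius comparable to $d_n$ on which $Q_n\ge cd_n^\alpha$. Indeed, if $d_n\to0$ we move in the direction $\nabla\phi(x^*)$, and otherwise we take a fixed ball compactly contained in $U\cap\{\phi>0\}$. The weak Harnack inequality gives $u_n\ge c''M_n$ on this ball. By \eqref{test}, $|s_n|^{2+\alpha}=d_n^{2+\alpha}M_n^{q-1}\le C$, a contradiction.
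\end{proof}

Now fix $\Lambda^*\in(\lambda_Q,\lambda_Q^*)$ and $\varphi_\lambda$ as in Lemma~\ref{herg}. We consider
\begin{equation}\label{plus}
u=\mK_\lambda(u_+^q)+t\varphi_\lambda,\qquad u\in C(K),\ t\ge0,
\end{equation}
where the last term is omitted if $t=0$.

\begin{proposition}\label{apr}
Assume (A1) or (A2), and let $\Lambda_*>0$. Consider the solutions of \eqref{plus} for which either $t=0$ and $-\Lambda_*\le\lambda\le\lambda_Q$, or $\lambda=\lambda_Q$. They satisfy a uniform bound $\|u\|+t\le C$, and $u>0$ on $K$ unless $(t,u)=(0,0)$.
\end{proposition}

\begin{proof}
For $x\in K$ we have $\Psi_\lambda(x-y)>0$ for almost all $y\in K$. This gives the positivity. Cover $K$ by finitely many balls $B_i$ of diameter $r_Q/2$ centered in $K$, and let $m_i=\int_{B_i}Qu^q$. Then $u\ge c(m_i+t)$ on $B_i\cap K$, whence $m_i\ge c^q(m_i+t)^q\int_{B_i}Q$. So $t$ and $\|Qu^q\|_1$ are bounded.

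Under (A1) we have $q(1-\frac2N)<1$, and \eqref{int} gives $\|u\|\le C+C\|u\|^{q(1-2/N)}$. Under (A2), the extension $\Psi_\lambda*(Qu^q)+t\varphi_\lambda$ of $u$ is uniformly bounded below, because $\Psi_\lambda\ge-C$. Hence Lemma~\ref{loc} applies near each point of $K$. We take $\phi=1$ near points of $\Omega$, and a $C^1$ defining function of $\Omega$ near points of $\partial\Omega$.
\end{proof}

\section{A global branch over the real line}\label{s4}

\begin{proof}[Proof of Theorem~\ref{T1}]
The last assertion is Lemma~\ref{opt}. For the others we consider
\begin{equation}\label{odd}
u=\mK_\lambda(|u|^{p-2}u)+t\varphi_\lambda,\qquad u\in C(K),\ t\in\R .
\end{equation}
Each solution extends to the solution $\Psi_\lambda*(Q|u|^{p-2}u)+t\varphi_\lambda$ of \eqref{pde}, and the extension is continuous into every $L^s(\R^N)$, $s>\frac{2N}{N-1}$. It thus suffices to construct connected sets of triples $(\lambda,t,u)$. By analyticity $\varphi_\lambda\not\equiv0$ on $K$, so $u\ne0$ whenever $t\ne0$.

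\emph{Step 1: small solutions.} Choose a continuous function $\varrho>0$ on $\R$ with $q\|\mK_\lambda\|\varrho(\lambda)^{q-1}\le\frac12$. By contraction, each of \eqref{plus} and \eqref{odd} has at most one solution with $\|u\|\le\varrho(\lambda)$. Moreover, there is a continuous function $t_0>0$ on $(0,\infty)$ such that, for $|t|\le t_0(\lambda)$, equation \eqref{odd} has a solution $u_{\lambda,t}$ which is continuous in $(\lambda,t)$ and satisfies
$$\|u_{\lambda,t}\|\le\varrho(\lambda)/2,\qquad\|u_{\lambda,t}-t\varphi_\lambda\|\le\|\mK_\lambda\|\,(2|t|\,\|\varphi_\lambda\|)^q .$$
After decreasing $t_0$, we have $u_{\lambda,t}>0$ on $K$ for $0<t\le t_0(\lambda)$ and $\lambda\le\Lambda^*$. In this range $u_{\lambda,t}$ also solves \eqref{plus}.

\emph{Step 2: passing $\lambda_Q$.} Let $R$ exceed the bound of Proposition~\ref{apr} for $\Lambda_*=1$. We claim that there is $\Lambda\in(\lambda_Q,\Lambda^*)$ such that the solutions of \eqref{plus} with $\lambda_Q\le\lambda\le\Lambda$ satisfy
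\begin{equation}\label{gap}
0<\|u\|+t\le R\quad\Longrightarrow\quad\|u\|+t<R\ \text{ and }\ u>0\text{ on }K.
\end{equation}
Otherwise, by compactness, a sequence of counterexamples converges to a solution with $\lambda=\lambda_Q$. If the limit is not $(t,u)=(0,0)$, this contradicts Proposition~\ref{apr}. If it is, this contradicts Step 1.

\emph{Step 3: joining the small solutions to $\lambda=-\infty$.} For $\tau\in\R$ put $\lambda(\tau)=\min\{\tau,\Lambda\}$ and $t(\tau)=(\tau-\Lambda)_+$. Let $F(\tau,u)$ be the right-hand side of \eqref{plus} with these parameters. Let $\Sigma$ be the set of fixed points $(\tau,u)$ with $\tau\le0$ or $\|u\|+t(\tau)\le R$. By Proposition~\ref{apr} and \eqref{gap}, $\Sigma$ is open and closed in the set of all fixed points, and $\Sigma\cap\{\tau\ge-n\}$ is compact for each $n$. Put $\tau_0=\Lambda+t_0(\Lambda)$ and
$$\Gamma=\bigl((-\infty,\Lambda]\times\{0\}\bigr)\cup\{(\tau,u_{\Lambda,\tau-\Lambda}):\Lambda<\tau<\tau_0\}.$$
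Being connected, $\Gamma$ lies in $\Sigma$. By Step 1 it is open in $\Sigma$, and $\overline\Gamma=\Gamma\cup\{z_0\}$ with $z_0=(\tau_0,u_{\Lambda,t_0(\Lambda)})$.

Let $\cC_0$ be the component of $z_0$ in $\Sigma\setminus\Gamma$. If $\cC_0$ were compact, then by (T1) it would lie in a compact open subset $Z$ of $\Sigma\setminus\Gamma$. The set $Z\cup\Gamma$ would be open and closed in $\Sigma$. Its slice is $\{0\}$, of index $1$, for very negative $\tau$, and it is empty for large $\tau$. This contradicts (T2). Hence $\tau$ is unbounded below on $\cC_0$.

We define $\cC$ as the set of solutions of \eqref{pde} given by $\cC_0$ and by the curve $(\lambda,u_{\lambda,t_0(\lambda)})$, $\lambda\ge\Lambda$, which starts at the point corresponding to $z_0$. It is a global branch over $\R$. Its elements are positive on $K$ for $\lambda\le\Lambda^*$, and by \eqref{ie} on $\R^N$ for $\lambda\le0$. For $\lambda>0$, a nontrivial nonnegative solution would be positive, contradicting \eqref{test} on large balls. This proves (i).

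\emph{Step 4: proof of (ii).} Suppose that all components of $\cC_0\cap\{\tau\le\Lambda\}$ which meet the compact slice $\cC_0\cap\{\tau=\Lambda\}$ are compact. By (T1), this slice lies in a compact open subset $Z$ of $\cC_0\cap\{\tau\le\Lambda\}$. Then $Z\cup(\cC_0\cap\{\tau\ge\Lambda\})$ is nonempty, compact and open in $\cC_0$, which is impossible. So one of these components is not compact, and it is the required branch.

\emph{Step 5: proof of (iii).} The component in (iii) contains all $u_{\lambda,t}$ with $\lambda>0$ and $0<t\le t_0(\lambda)$. Fix $\lambda>0$, and let $\cD$ be the component of $(0,0)$ in the set of solutions $(t,u)$ of \eqref{odd}. If $\cD$ were bounded, it would lie in a compact open set $Z$ of solutions, and we may take $Z=-Z$. The index of $Z_0$ is odd by Borsuk's theorem, while $Z_t$ is empty for large $t$. This contradicts (T2). Since \eqref{odd} bounds $|t|$ in terms of $\|u\|$, the norm $\|u\|$ is unbounded on $\cD$.

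Near $(0,0)$ the set $\cD$ is the arc $(t,u_{\lambda,t})$. Hence $\cD\setminus\{(0,0)\}=\cD_+\cup(-\cD_+)$, where $\cD_+$ is the component containing the half-arc $t>0$. It follows that $\|u\|$ takes every positive value on $\cD_+$.
\end{proof}

\section{A branch that turns back}\label{s5}

In this section we prove Theorem~\ref{T2}. The weight consists of two small, nearly identical bumps and a weak third one which breaks the symmetry.

Let $B$ be the closed unit ball, and let $\ell<\ell_2$ be the two smallest eigenvalues of the problem $v=\ell\,\Psi_0*(1_Bv)$ in $C(B)$. The first is simple. Let $f>0$ be its eigenfunction with $\ell\int_Bf=1$.

Fix $x_1,x_2$ with $|x_1-x_2|=1$, and put $g_i=\Psi_\lambda(\cdot-x_i)$. Choose $x_3$ with $|x_3-x_2|=1$ and with $|x_3-x_1|\in(0.9,1)$ close to $1$. At $\lambda=y_\nu^2$ and $x=x_3$ we have $g_2=0$, $g_1>0$ and $\partial_\lambda g_1<0$. So there are an interval $J=[\lambda_-,\lambda_+]\subset(0,\infty)$ about $y_\nu^2$ and a closed ball $B_3$ about $x_3$, of radius less than $0.1$, such that
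$$\partial_\lambda\Psi_\lambda(1)<0\text{ on }J,\qquad\partial_\lambda(g_1^2-g_2^2)<0\text{ on }J\times B_3,$$
and $\lambda_+\diam(\{x_1,x_2\}\cup B_3)^2<(1+\eta)y_\nu^2$.

For small $\tau>0$ and $\lambda\in[0,\lambda_+]$, define $w_j\in C(B_3)$ and $S_{ij}(\lambda)$, $i,j=1,2$, by
$$w_j=g_j+\tau\Psi_\lambda*(1_{B_3}w_j),\qquad S_{ij}=\tau\int_{B_3}g_iw_j .$$
The Neumann series gives $S_{ij}=S_{ji}=\tau\int_{B_3}g_ig_j+O(\tau^2)$ in $C([0,\lambda_+])$ and in $C^1(J)$. For small $\tau$, the function $b=\Psi_\lambda(1)+S_{12}$ therefore satisfies $b(0)>0$ and $b'<0$ on $J$, and it has a zero $\lambda_c$ in the interior of $J$. The function
$$\delta=S_{11}-S_{22}-(S_{11}-S_{22})(\lambda_c)$$
also has negative derivative on $J$. Hence $\delta/b$ extends to a positive continuous function $\sigma$ on $J$. We fix such a $\tau$, small enough also for the absorption arguments below.

For $\xi\in\R^2$ let $L(\xi)=\xi_1\xi_2\log|\xi_2/\xi_1|$, with $L=0$ on the axes. The reduced equation will be
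\begin{equation}\label{red}
\kappa L(\xi)=b(\lambda)(\xi_2^2-\xi_1^2)+\delta(\lambda)\xi_1\xi_2,\qquad\xi\ne0 .
\end{equation}
For $\lambda\in J$ its right-hand side is $b(\lambda)P_\lambda(\xi)$, where $P_\lambda(\xi)=\xi_2^2-\xi_1^2+\sigma(\lambda)\xi_1\xi_2$. If $P_\lambda(\xi)=0$ and $\xi\ne0$, then $\xi_1\xi_2$ and $\xi_2^2-\xi_1^2$ are nonzero with opposite signs, so $L(\xi)<0$. By homogeneity and compactness, we can fix $\kappa>0$ so small that $L<0$ at all solutions of \eqref{red} with $\lambda=\lambda_\pm$. The solutions of \eqref{red} then satisfy
\begin{equation}\label{sign}
P_\lambda(\xi)\ne0\text{ if }\lambda\in J,\qquad P_\lambda(\xi)<0\text{ if }\lambda=\lambda_-,\qquad P_\lambda(\xi)>0\text{ if }\lambda=\lambda_+ .
\end{equation}

Put $\gamma=-(S_{11}-S_{22})(\lambda_c)/\kappa$. Given a small $\eps=p-2$, define $r$ by $\kappa r^{N-2}=\eps\ell\int_Bf^2$. Let $B_i=x_i+rB$ for $i=1,2$, and set
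$$Q=\ell r^{-2}\bigl(e^{\eps\gamma}1_{B_1}+1_{B_2}\bigr)+\tau1_{B_3}.$$
For small $\eps$ we have $\lambda_+<(1+\eta)\lambda_Q$ and $e^{\eps|\gamma|}\le2$.

For a solution of \eqref{ie}, put $\rho_i=1_{B_i}Q|u|^\eps u$, $m_i=\|\rho_i\|_1$ and $m=m_1+m_2$. A bar denotes composition with the reflection exchanging $x_1$ and $x_2$. We test \eqref{ie} with $\bar\rho_2-\bar\rho_1$ and use $\int\bar\rho_2\,\Psi_\lambda*\rho_1=\int\bar\rho_1\,\Psi_\lambda*\rho_2$. This gives
\begin{equation}\label{id}
\frac\ell{r^2}\int_{B_1}u\bar u\bigl(|\bar u|^\eps-e^{\eps\gamma}|u|^\eps\bigr)=\int\bar\rho_2\,\Psi_\lambda*(\rho_2+\rho_3)-\int\bar\rho_1\,\Psi_\lambda*(\rho_1+\rho_3).
\end{equation}
Fix $\Theta\in(1,\min\{2,\ell_2/\ell\})$. Let $\cM$ be the set of nontrivial solutions of \eqref{ie} with $0\le\lambda\le\lambda_+$ and $\|u\|^\eps\le\Theta$.

\begin{lemma}\label{two}
Consider a sequence $\eps\to0$ and pairs $(\lambda,u)\in\cM$, and put $A=\|u\|$. Then $\max_{B_3}|u|\le Cr^{N-2}A$. Along a subsequence, $\lambda$ converges, $A^\eps\to1$, and
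$$v_1:=u(x_1+r\,\cdot)/A\to\xi_1f,\qquad v_2:=\bar u(x_1+r\,\cdot)/A\to\xi_2f\qquad\text{in }C(B),$$
where $\xi$ solves \eqref{red} at the limiting value of $\lambda$.
\end{lemma}

\begin{proof}
We have $m\le Cr^{N-2}A$ and $\max_{B_3}|u|\le Cm+C\tau\max_{B_3}|u|$. This gives the first claim. Consequently, with $\gamma_1=\gamma$ and $\gamma_2=0$,
$$v_i=\ell A^\eps e^{\eps\gamma_i}\,\Psi_{\lambda r^2}*(1_B|v_i|^\eps v_i)+O(r^{N-2})\qquad\text{on }B .$$
By compactness we may assume that $A^\eps\to\theta\le\Theta$ and that the $v_i$ converge uniformly. The limits solve $v=\ell\theta\,\Psi_0*(1_Bv)$, and they are not both zero. Hence $\theta=1$ and $v_i\to\xi_if$ with $\xi\ne0$.

It follows that $\rho_i/(Ar^{N-2})$ converges to the point mass $\xi_i$ at $x_i$, for $i=1,2$. Since $(Ar^{N-2})^\eps\to1$, the equation on $B_3$ gives $u/(Ar^{N-2})\to\xi_1w_1+\xi_2w_2$ there. Now divide \eqref{id} by $(Ar^{N-2})^2$, and recall that $t(|t|^\eps-1)/\eps\to t\log|t|$ locally uniformly on $\R$. In the limit,
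$$\kappa\bigl(L(\xi)-\gamma\xi_1\xi_2\bigr)=b\,(\xi_2^2-\xi_1^2)+(S_{11}-S_{22})\xi_1\xi_2 ,$$
which is \eqref{red}.
\end{proof}

We must also exclude that the branch comes back from $\lambda<0$ outside $\cM$. Put $a_i=\min_{B_i}|u|$. Let $\cS$ be the set of solutions with $\lambda=-k^2$, $k\ge0$, such that
\begin{equation}\label{S}
u\bar u<0\text{ on }B_1,\qquad\max_{B_3}|u|<\min\{a_1,a_2\},\qquad\min\{m_1,m_2\}>r^{1/2}e^{-k/4}m .
\end{equation}

\begin{lemma}\label{left}
For small $\eps$, the set $\cS$ is open and closed among the nontrivial solutions with $\lambda\le0$.
\end{lemma}

\begin{proof}
Openness is clear. Let $(\lambda,u)$ be a nontrivial limit of elements of $\cS$. It satisfies \eqref{S} with weak inequalities, and $u$ does not change sign on $B_1$ or on $B_2$. The constants below depend only on $N$, and we use \eqref{yuk} throughout.

By \eqref{test} on $B_i$,
\begin{equation}\label{ai}
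a_i^\eps\le C(1+r^2k^2),\qquad i=1,2 .
\end{equation}
Thus $|u|^\eps\le C(1+k^2)$ on $B_3$. Since $\int_B\Psi_\lambda\le C/(1+k^2)$ and $\tau$ is small, the contribution of $\rho_3$ on $B_3$ can be absorbed. The three balls have mutual distances at least $0.7$, so
$$\max_{B_3}|u|\le2\Psi_\lambda(0.7)m\le Ce^{-2k/3}m,\qquad m_3\le C\tau e^{-k/2}m .$$
In particular $m>0$. On $B_i$, $i=1,2$, we get $|u-\Psi_\lambda*\rho_i|\le Ce^{-2k/3}m$, whereas $|\Psi_\lambda*\rho_i|\ge\Psi_\lambda(2r)m_i\ge cr^{-1/2}e^{-k/3}m$. Therefore
\begin{equation}\label{self}
u=(1+O(r^{1/2}))\,\Psi_\lambda*\rho_i\text{ on }B_i,\qquad a_i\ge cr^{2-N}e^{-2rk}m_i\ge cr^{-1/2}e^{-k/3}m .
\end{equation}
So the first two inequalities in \eqref{S} are strict.

Suppose that $m_1=r^{1/2}e^{-k/4}m$; the case of $m_2$ is symmetric. Let $A_1=\max_{B_1}|u|$. By \eqref{int} and \eqref{self},
$$A_1^{1-\nu\eps}\le Cr^{2-N}m_1\le Ce^{2rk}a_1 .$$
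With \eqref{ai} this gives $A_1^\eps\le Ce^{rk}$. Since $m_2\ge m/2$, we obtain
$$A_1\le Ce^{\nu rk}r^{2-N}m_1\le Cr^{1/2}e^{(\nu+2)rk-k/4}a_2\le Cr^{1/2}a_2 .$$
For small $\eps$ it follows that $|\bar u|\ge2e^{|\gamma|}|u|$ on $B_1$. Hence the left-hand side of \eqref{id} is nonpositive, and $|\rho_1|\le\frac12|\bar\rho_2|$. But then the right-hand side is at least
$$\tfrac34\Psi_\lambda(1+2r)m_2^2-\Psi_\lambda(0.7)\,m\,m_3\ge(c-C\tau)e^{-7k/6}m^2>0 .$$
This contradiction shows that $(\lambda,u)\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\eps$ be small. By Lemma~\ref{top} we may work in $\R\times C(K)$. Let $\cP$ be the set of solutions with $\lambda\le0$ which are positive or negative. It is open and closed among the nontrivial solutions with $\lambda\le0$. We claim that $\cM$ and $\cP\cup\cS$ have the same slice at $\lambda=0$.

Take a sequence as in Lemma~\ref{two} with $\lambda=0$. Since $b(0)\ne0$, \eqref{red} forces $\xi_1\xi_2\ne0$. If $\xi_1\xi_2<0$, then \eqref{S} holds eventually. If $\xi_1\xi_2>0$, then eventually $u$ has one sign on $B_1\cup B_2$. The Neumann series for the equation on $B_3$ gives the same sign there, so $(0,u)\in\cP$.

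Conversely, let $(0,u)\in\cP\cup\cS$. By positivity or by \eqref{self}, we have $m+m_3\le Ca_1$ and $|u|\ge(1-Cr^{1/2})\Psi_0*|\rho_1|$ on $B_1$. Testing the latter inequality with $f((\cdot-x_1)/r)$ gives $a_1^\eps\le1+o(1)$. By \eqref{int}, $\|u\|^{1-\nu\eps}\le Cr^{2-N}a_1$. Since $r^\eps\to1$, we get $\|u\|^\eps\le1+o(1)$, and the claim follows.

By Lemma~\ref{two}, $\|u\|^\eps<\Theta$ on $\cM$, and \eqref{sign} holds on $\cM$ with $\xi$ replaced by $(u(x_1),u(x_2))$. Together with Lemma~\ref{left} and the claim, this shows that
$$\cP\cup\cS\cup\bigl(\cM\cap\{\lambda\le\lambda_-\}\bigr)\cup\{(\lambda,u)\in\cM:\lambda\in J,\ P_\lambda(u(x_1),u(x_2))<0\}$$
is open and closed in the set of all nontrivial solutions of \eqref{ie}. It therefore contains $\cC$, and it lies in $\{\lambda<\lambda_+\}$.
\end{proof}

\section{A weight without a global branch of positive solutions}\label{s6}

We now prove Theorem~\ref{T3}. Put $a=\frac2{p-2}$, so that $aq=a+2$ and $\frac{N-2}2<a<N-6$. Let $\theta=3/N$ and $\kappa=\frac23+\frac\theta2$.

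\subsection*{The tube}
Write $\R^N=\mathbb C^m\times\R^{N-2m}$ with $m=\lfloor\frac{N-1}2\rfloor$. Since $\theta(m-1)>1$, the Borel--Cantelli lemma provides $\omega_2,\dots,\omega_m\in[1,2]$ with $\max_j\dist(n\omega_j,\mathbb Z)\ge cn^{-\theta}$ for all $n\in\mathbb N$. Let $A$ be the skew-symmetric map $\mathrm{diag}(i,i\omega_2,\dots,i\omega_m,0)$. Let $\xi=(\xi_1,\dots,\xi_1,0)$, where $\xi_1>0$ is such that $|A\xi|=1$. Then $|\xi|\le1$, and the choice of the $\omega_j$ gives
\begin{equation}\label{dio}
|e^{zA}\xi-\xi|\ge c\min\{|z|,|z|^{-\theta}\}.
\end{equation}
For large $z$ and $y\perp A\xi$ define
$$r(z)=z^{-1/3},\qquad\Phi(z,y)=e^{zA}\bigl(\xi+z^{-\theta}e_N+r(z)y\bigr).$$
We always write $x=\Phi(z,y)$ and $x'=\Phi(z',y')$. For $y,y'$ in a fixed bounded set and large $z,z'$,
\begin{equation}\label{sep}
\begin{aligned}
|x-x'|&\asymp|z-z'|+r(z)|y-y'|&&\text{if }|z-z'|\le1,\\
|x-x'|&\ge c\min\{z,z'\}^{-\theta}&&\text{if }|z-z'|\ge1 .
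\end{aligned}
\end{equation}
The first line holds because $(A\xi)^\perp$ is transversal to the orbit of $\xi$. For the second, use \eqref{dio} if $z<z'\le2z$ and the last coordinate if $z'\ge2z$, and note that $r(z)=o(z^{-\theta})$. Thus $(z,y)$ are coordinates, with volume element comparable to $r(z)^{N-1}dz\,dy$. The Killing field $X=Ax\cdot\nabla$ satisfies
\begin{equation}\label{X}
Xz=1,\qquad Xy=\frac y{3z}+\theta z^{-2/3-\theta}e_N=O(z^{-2/3-\theta}).
\end{equation}

Fix a smooth $2\pi$-periodic function $b$ with $b'(z)=1$ whenever $\sin z\le\frac34$. For a large parameter $z_0$, let $T=\{\Phi(z,y):z\ge z_0,\ |y|\le1\}\subset B_2(0)$. Put $P=0$ outside $T$, and
$$P(x)=\bigl(1+z^{-\kappa}b(z)\bigr)\Bigl(1-|y|^2-\bigl(1-\tfrac{z-z_0}{r(z_0)}\bigr)_+^2\Bigr)_+\qquad\text{on }T .$$
Let $x\mapsto x^*$ be the inversion in the unit sphere about $x_0=(3,0,\dots,0)$. The weight in Theorem~\ref{T3} is defined by
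$$Q(x^*)=|x-x_0|^{N+2-(N-2)q}P(x).$$
It is bounded and nonnegative, and it has compact support.

Let $u$ be a positive solution with $-1\le\lambda\le0$. Its Kelvin transform $w(x)=|x-x_0|^{2-N}u(x^*)$ solves $-\Delta w-\lambda|x-x_0|^{-4}w=\rho:=Pw^q$ in $B_2(0)$. Equation \eqref{ie} becomes
$$w(x)=\int_TG(x,x')\rho(x')\,dx',\qquad G=\Psi_0(x-x')\,\psi\Bigl(\frac{\lambda|x-x'|^2}{|x-x_0|^2|x'-x_0|^2}\Bigr).$$
Until the end of Lemma~\ref{dec}, constants are independent of $\lambda$, $u$ and large $z_0$. On $B_2(0)$ we have $G\le C|x-x'|^{2-N}$ and $|X_xG|\le C|x-x'|^{1-N}$. Moreover, $X_x+X_{x'}$ annihilates $|x-x'|$, and $X|x-x_0|^2=6\xi_1\sin z+O(r(z))$ on $T$. Since $\psi'>0$, it follows that on $T\times T$
\begin{equation}\label{G1}
(X_x+X_{x'})G\ge c|\lambda|\,|x-x'|^{4-N}\qquad\text{if }\sin z,\ \sin z'\ge\tfrac14 .
\end{equation}
Next, $X_xG$ is a positive multiple, bounded away from zero, of $Ax\cdot(x'-x)|x-x'|^{-N}$, up to an error $O(|x-x'|^{3-N})$. For $|z-z'|\le1$ we have $Ax\cdot(x'-x)=z'-z+O(|z'-z|^2+r(z))$. So we can fix $C_0$ and $\delta\in(0,\frac16)$ such that on $T\times T$
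\begin{equation}\label{G2}
X_xG\ge c(z'-z)^{1-N}\qquad\text{if }C_0r(z)\le z'-z\le\delta .
\end{equation}
Finally, distant parts of the tube contribute little. For bounded $y$, \eqref{sep} gives
\begin{equation}\label{far}
r(z)^a\!\!\int\limits_{T\cap\{|z'-z|\ge\delta/4\}}\!\!\frac{r(z')^{-a-2}}{|x-x'|^{N-1}}\,dx'\le Cz^{-\frac a3}\int_{z_0}^\infty\min\{z,z'\}^3\,(z')^{-\frac{N-3-a}3}dz'\le\frac Cz .
\end{equation}
For the last step use $\min\{z,z'\}^3\le z^\mu(z')^{3-\mu}$ with $\mu=\min\{3,\frac a3-1\}$. The resulting exponent of $z'$ is $\max\{-\frac{N-3-a}3,5-\frac N3\}$, which is less than $-1$ because $a<N-6$ and $N\ge19$.

\subsection*{Uniform estimates}
Consider a sequence $z_0\to\infty$, corresponding positive solutions, and points $\bar z\ge z_0$. Put $r=r(\bar z)$. In $C^1_{loc}$ with respect to $(t,y)$,
$$\Phi(\bar z+rt,y)=\Phi(\bar z,0)+re^{\bar zA}\bigl(tA\xi+y+o(1)\bigr).$$
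We identify $(t,y)$ with $tA\xi+y\in\R^N$. Along a subsequence, $(z_0-\bar z)/r\to t_0\in[-\infty,0]$. Lemma~\ref{loc} with $\alpha=1$ applies to $r^aw(\Phi(\bar z,0)+re^{\bar zA}\,\cdot)$ on every large ball. Along a further subsequence we therefore have, locally uniformly,
\begin{equation}\label{blow}
\begin{gathered}
r^aw(\Phi(\bar z+rt,y))\to v(t,y)\ge0,\qquad-\Delta v=P_\infty v^q,\\
P_\infty(t,y)=\bigl(1-|y|^2-(t_0+1-t)_+^2\bigr)_+ .
\end{gathered}
\end{equation}
In particular, the functions
$$V(z)=r(z)^a\max_{|y|\le1}w(\Phi(z,y)),\qquad z\ge z_0,$$
satisfy $V\le C$ uniformly for all large $z_0$. Also $V(z)=O(z^{-a/3})$ for each fixed solution. Integrating over cross-sections and using \eqref{sep} and \eqref{far}, we obtain
\begin{equation}\label{V}
V(z)\le C\int\limits_{z'\ge z_0,\ |z'-z|\le\delta}\Bigl\langle\frac{z-z'}{r(z)}\Bigr\rangle^{2-N}V(z')^q\,\frac{dz'}{r(z)}+\frac Cz\max V^q .
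\end{equation}
The same bounds and dominated convergence show that the limit in \eqref{blow} is bounded and satisfies $v=\Psi_0*(P_\infty v^q)$.

\begin{lemma}\label{dec}
If $\eps_0>0$ is small, depending only on the constants above, then $E=\{V\ge\eps_0\}$ is nonempty and compact, and
$$V(z)\le Cg(z),\qquad\text{where }g(z)=\bigl\langle\dist(z,E)/r(z)\bigr\rangle^{4-N}+z^{-1}.$$
\end{lemma}

\begin{proof}
By \eqref{V}, $\max V\le C\max V^q$. This gives the first claim. The number $S=\sup V/g$ is finite since $a\ge3$. We have $V^q\le(C+\eps_0^{q-1}S)g$, and $g(z')\le C\langle(z-z')/r(z)\rangle^{N-4}g(z)$ for $|z-z'|\le\delta$. So \eqref{V} yields $S\le C+C\eps_0^{q-1}S$.
\end{proof}

We fix such an $\eps_0$, and we also require $q\eps_0^{q-1}\|\Psi_0*1_{\{|y|\le1\}}\|_\infty\le\frac12$. We call $z_*=\min E$ the \emph{first peak} of the solution. To see that it is isolated, we use moving planes in integral form \cite{CLO}.

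\begin{lemma}\label{mp}
Let $v=\Psi_0*(P_\infty v^q)$ be bounded and positive, with $v\le\eps_0$ on $\{t<0,\ P_\infty>0\}$. Then $t_0=-\infty$, and $v$ is symmetric about a hyperplane $\{t=\bar\mu\}$.
\end{lemma}

\begin{proof}
A superscript $\mu$ denotes reflection in $\{t=\mu\}$. On $\{t<\mu\}$ we have $P_\infty^\mu\ge P_\infty$, and $v^\mu-v$ is the Green potential of $P_\infty^\mu(v^\mu)^q-P_\infty v^q$ in this half space. The Green function is positive and at most $\Psi_0$. By \eqref{int} and the choice of $\eps_0$, the number $d_\mu=\sup_{t<\mu}(v-v^\mu)_+$ satisfies
$$d_\mu\le\bigl(\tfrac12+C|O_\mu|^{2/N}\bigr)d_\mu,\qquad O_\mu=\{0\le t<\mu,\ |y|\le1,\ v>v^\mu\}.$$
Hence $\bar\mu=\sup\{\mu:d_{\mu'}=0\text{ for all }\mu'\le\mu\}\ge0$.

Suppose that $\bar\mu<\infty$. Then either $v^{\bar\mu}\equiv v$, or $v^{\bar\mu}>v$ on $\{t<\bar\mu\}$. In the second case $|O_\mu|\to0$ as $\mu\to\bar\mu$, contradicting the definition of $\bar\mu$. So $v$ is symmetric. Then $P_\infty=-\Delta v/v^q$ is symmetric too, which forces $t_0=-\infty$.

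Suppose that $\bar\mu=\infty$. Then $v$ is nondecreasing in $t$, and $d(t,y)=v(t+1,y)-v(t,y)\ge0$ satisfies $-\Delta d\ge qP_\infty v^{q-1}d$. If $d\equiv0$, then $v$ and $P_\infty$ do not depend on $t$. Thus $v\le\eps_0$ on $\{P_\infty>0\}$ and $\|v\|_\infty\le\frac12\|v\|_\infty$, which is false. Hence $d>0$, and \eqref{test} applies. Let $\tilde v(y)$ and $\tilde P(y)$ be the limits of $v$ and $P_\infty$ as $t\to\infty$. Translating and then stretching test functions in $t$, we obtain
$$q\int_{\R^{N-1}}\tilde P\tilde v^{q-1}\zeta^2\le\int_{\R^{N-1}}|\nabla\zeta|^2\qquad\text{for }\zeta\in D^{1,2}(\R^{N-1}).$$
Now $\tilde v$ is the Newtonian potential of $\tilde P\tilde v^q$ in $\R^{N-1}$. We may therefore take $\zeta=\tilde v$, and this gives the contradiction $q\le1$.
\end{proof}

\subsection*{The position of the first peak}

\begin{proposition}\label{peak}
If $z_0$ is large, no positive solution with $-1\le\lambda\le0$ satisfies any of the following:
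\begin{itemize}
\item[(a)] $\lambda=0$ and $\sin z_*\le\frac23$;
\item[(b)] $\frac13\le\sin z_*\le\frac23$;
\item[(c)] $\lambda=-1$ and $\sin z_*\ge\frac13$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that one of the cases occurs along a sequence $z_0\to\infty$. Constants may now depend on this sequence. Put $r=r(z_*)$, so that $z_*=r^{-3}$, and write $z=z_*+rt$, $z'=z_*+rt'$.

The limit $v$ in \eqref{blow} for $\bar z=z_*$ is positive, since $V(z_*)\ge\eps_0$, and Lemma~\ref{mp} applies to it. By Lemma~\ref{dec}, $\max_{|y|\le1}v(t,y)\to0$ as $t\to-\infty$. By symmetry the same holds as $t\to\infty$. Fix $t_1>0$ such that this maximum is less than $\eps_0$ for $t\ge t_1$. Let $D$ be the least $t\ge t_1$ such that $z_*+rt\in E$ or $t=r^{-1/2}$. Then $D\to\infty$, and Lemma~\ref{dec} gives
\begin{equation}\label{g0}
V(z)\le Cg_0(t),\quad g_0(t)=\langle t\rangle^{4-N}+r^3,\qquad\text{for }z\ge z_0,\ -1/r\le t\le D/2 .
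\end{equation}

On $T$ let $\chi=\chi_0(t/D)$, where $\chi_0\in C_c^\infty(-\frac14,\frac14)$, $0\le\chi_0\le1$, and $\chi_0=1$ on $[-\frac18,\frac18]$. The function $\chi P$ is Lipschitz and $X$ is divergence free, so $\int\chi\rho\,Xw=-\frac1p\int X(\chi P)w^p$. Insert the integral equation for $w$, and multiply by $\omega=r^{2a+2-N}$. This gives $I_1+I_2+I_3+I_4=0$, where
\begin{align*}
I_1&=\frac\omega p\int\chi\,(XP)\,w^p,&I_2&=\frac\omega2\iint(\chi\rho)(x)\,(\chi\rho)(x')\,(X_x+X_{x'})G,\\
I_3&=\frac\omega p\int(X\chi)Pw^p,&I_4&=\omega\iint(\chi\rho)(x)\,((1-\chi)\rho)(x')\,X_xG .
\end{align*}

\emph{The term $I_1$.} The second factor in the definition of $P$ is nondecreasing in $z$. So \eqref{X} gives $XP\ge z^{-\kappa}(b'(z)P-o(1))$ on $T$. By \eqref{g0} and \eqref{blow}, $\omega\int_T\chi w^p\le C$ and $\omega\int\chi Pw^p\ge c$. Moreover $|z-z_*|\le r^{1/2}$ on the support of $\chi$. Hence
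$$I_1\ge-Cr^{3\kappa}\ \text{ in all cases},\qquad I_1\ge cr^{3\kappa}\ \text{ if }\sin z_*\le\tfrac23 .$$

\emph{The term $I_2$.} It vanishes if $\lambda=0$. If $\sin z_*\ge\frac13$, then \eqref{G1} and \eqref{blow} give $I_2\ge c|\lambda|r^2$.

\emph{The terms $I_3$ and $I_4$.} We claim that $I_3+I_4\ge-Cr^3$. Put
$$\mathcal E=\frac1r\int_{D/8\le|t|\le1/r}g_0(t)^2\,dt\le\frac Cr\,D^{9-2N}+Cr^4 .$$
By \eqref{g0}, $|I_3|\le C\mathcal E$. We split $I_4$ into three parts.

The part with $|z'-z_*|\ge\delta/2$ is $O(r^3)$, by \eqref{far} and the bound $\int\chi\rho\le Cr^{N-a-2}$.

In the part with $|z'-z_*|<\delta/2$ and $t'\le t+2C_0$, we have $|t'|\ge D/8$, and \eqref{g0} applies to both $t$ and $t'$. This part is therefore bounded in absolute value by
$$\frac Cr\iint_{D/8\le|t'|\le1/r}k(t-t')g_0(t)g_0(t')\,dt\,dt',\qquad k(t)=\int_{|y|\le2}(|t|+|y|)^{1-N}dy .$$
Since $g_0(t)\le C\langle t-t'\rangle^{N-4}g_0(t')$ and $k(t)\langle t\rangle^{N-4}$ is integrable, this is at most $C\mathcal E$.

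In the remaining part the integrand is nonnegative, by \eqref{G2}. If $D=r^{-1/2}$, then $\mathcal E\le Cr^3$ and the claim follows. If $D<r^{-1/2}$, then $z_*+rD\in E$, so \eqref{blow} with $\bar z=z_*+rD$ has a positive limit as well. By \eqref{G2}, the pairs with $|t|\le1$ and $|t'-D|\le1$ then contribute at least $cr^{-1}D^{1-N}$. This dominates $Cr^{-1}D^{9-2N}$ because $D\to\infty$, and the claim follows again.

We conclude that $I_1+I_2\le Cr^3$. But $2<3\kappa<3$, and we have $I_1+I_2\ge cr^{3\kappa}$ in cases (a) and (b), and $I_1+I_2\ge cr^2-Cr^{3\kappa}$ in case (c). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix a large $z_0$, and let $\cP$ be the set of positive solutions with $-1\le\lambda\le0$. By Lemma~\ref{top}, for every $s\ge2^*$ it carries the topology of uniform convergence.

Let $\zeta\ge z_0$ satisfy $\sin\zeta=\frac12$. We claim that $\max_{[z_0,\zeta]}V\ne\eps_0$ on $\cP$. Otherwise $z_*\le\zeta$ and $V(z_*)=\eps_0$. By Proposition~\ref{peak}(b), $z_*\le\zeta-\delta$. Then \eqref{V} gives $\eps_0\le C\eps_0^q+C/z_0$, which is false since $\eps_0$ is small and $z_0$ is large.

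This maximum is continuous on $\cP$. So for each such $\zeta$, the condition $z_*\le\zeta$ defines an open and closed subset of $\cP$. As $\sin z_*\ne\frac12$, the sets
$$\cP_\pm=\{(\lambda,u)\in\cP:\pm(\sin z_*-\tfrac12)>0\}$$
are open and form a partition of $\cP$, so they are also closed. By Proposition~\ref{peak}(a) and (c), $\cP_-$ does not meet $\{\lambda=0\}$ and $\cP_+$ does not meet $\{\lambda=-1\}$. Thus $\cC$ is the disjoint union of the relatively closed sets
$$\cC\cap\bigl(\{\lambda\le-1\}\cup\cP_-\bigr)\qquad\text{and}\qquad\cC\cap\bigl(\{\lambda\ge0\}\cup\cP_+\bigr).$$
Since $\cC$ is connected, one of them is empty.
\end{proof}

\end{document}
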